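# Microlocal sheaves on arboreal singularities: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Nadler's theorem that microlocal sheaves along the arboreal singularity of a rooted tree are equivalent to modules over the tree. The module attached to a sheaf consists of its stalks at one explicit point for each vertex. These stalks detect all objects because of one calculation at the corner of a quadrant in the plane. The argument applies unchanged to forests, and so also gives the microlocal restriction functors.

## 1. Introduction

Arboreal singularities were introduced by Nadler [N1] as local models for singular Legendrians and Lagrangian skeleta. Their use in sheaf theory rests on his calculation of the microlocal sheaves along them. We reprove it from the definition of singular support and two textbook facts. Sections 2 and 3 contain the whole proof. Section 4 is a supplement on strata and restriction functors.

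### 1.1. Summary

Let $T$ be a finite tree with root $\rho$. We identify $T$ with its set of vertices, ordered so that $\beta\le\alpha$ when $\beta$ lies on the path from $\rho$ to $\alpha$. The parent of $\alpha\ne\rho$ is denoted $\hat\alpha$.

Nadler attaches to $T$ a family of $C^1$ submersions $h_\alpha:\mathbb R^T\to\mathbb R$, recalled in Section 2.1. The *arboreal Legendrian*, called $\mathsf L_{\mathcal T}$ in [N1], is

$$\Lambda=\bigcup_{\alpha\in T}\Lambda_\alpha\subset S^*\mathbb R^T,\qquad \Lambda_\alpha=\{(x,[dh_\alpha(x)]) : h_\alpha(x)=0\}.$$

Over a field $k$, let $\mathit{Sh}_\Lambda(\mathbb R^T)$ be the dg category of constructible complexes $F$ with singular support $\mathit{ss}(F)\subset\Lambda$ and $\Gamma(\mathbb R^T,F)\simeq0$.

Let $\operatorname{Mod}(T)$ be the dg derived category of finite-dimensional complexes of representations of the quiver with arrows $\alpha\to\hat\alpha$. The simple module $S_\alpha$ is $k$ at $\alpha$ and zero elsewhere. The projective module $P_\alpha$ is $k$ at each $\beta\le\alpha$, with identity maps, and zero elsewhere.

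The open sets $U_\alpha=\{h_\alpha<0\}$ satisfy $U_{\hat\alpha}\subset U_\alpha$, so sections over them form a module. For a root $\alpha$, we read $U_{\hat\alpha}=\emptyset$ and $P_{\hat\alpha}=0$.

**Theorem 1.1** ([N1, Theorems 1.8 and 4.4])**.** *The functor*

$$\Phi:\mathit{Sh}_\Lambda(\mathbb R^T)\longrightarrow\operatorname{Mod}(T),\qquad \Phi(F)(\alpha)=\Gamma(U_\alpha,F),$$

*is an equivalence of dg categories. It sends $k_{U_\alpha}$ to $P_\alpha$ and $k_{U_\alpha\setminus U_{\hat\alpha}}$ to $S_\alpha$.*

The proof uses two kinds of covectors that are missing from $\Lambda$.

1. The covectors $-dh_\alpha$ are missing. It follows that $F$ is constant on the half-open chambers cut out by the $h_\alpha$, and that $\Gamma(U_\alpha,F)$ is a single stalk.
2. At a transverse crossing of two walls, $dh_\alpha+dh_\beta$ is missing. It follows that these stalks cannot all vanish unless $F$ does.

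The equivalence is then formal.

### 1.2. Earlier work

The proof in [N1, Section 4.1] has two parts. Generation by the sheaves $k_{U_\alpha}$ is shown by a recursion along the tree. At each vertex, the cell structure of the singularity and its identification with $\Lambda$ are used to disconnect the remaining singular support, and the sheaf is split accordingly. This splitting needs more than disconnectedness, as the indecomposable sheaf $k_{[0,1)}$ on $\mathbb R$ shows. Morphisms between generators are then computed case by case as relative cochains, with cup product as composition.

The argument here needs neither the cell structure, nor its identification with $\Lambda$, nor any splitting. Morphisms are read off from stalks, and compositions need no check because the functor is given in advance.

We know of no other direct proof for general trees. The later papers [N2, ST] build on the calculation in [N1]. Shende [S] relates arboreal singularities to Lefschetz fibrations, which together with [GPS] suggests a much less elementary route through Floer theory.

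### 1.3. Acknowledgements

The generators $k_{U_\alpha}$ and the straightening coordinates $y$ below are Nadler's [N1]. The corner calculation is a special case of the crossing condition of Shende, Treumann and Zaslow [STZ], who also describe sheaves by their values on the regions of a front. The cases of one wall and of two transverse walls appear in [N3, Section 2.1]. The final formal step is the usual argument for exceptional collections, going back to Beilinson and Bondal. Everything we use from these sources is proved below.

## 2. Arboreal hypersurfaces

### 2.1. Signs and conormals

The construction of [N1, Section 3.2] starts from a continuous function $b:\mathbb R\to\mathbb R$, zero on $\mathbb R_{\le0}$ and $C^1$ on $\mathbb R_{>0}$, and a $C^1$ submersion $f:\mathbb R^2\to\mathbb R$ with

$$\operatorname{sign}f(s,t)=\operatorname{sign}\min\{s,\ t-b(s)\}.\tag{2.1}$$

Signs take values in $\{-,0,+\}$. The further conditions placed on $b$ in [N1] will not be needed. On $\mathbb R^T$, with coordinates $x_\alpha$, set

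$$h_\rho=y_\rho=x_\rho,\qquad h_\alpha=f(h_{\hat\alpha},x_\alpha),\qquad y_\alpha=x_\alpha-b(h_{\hat\alpha}).$$

We will use only two properties of these functions. We state them for a *forest*, meaning a finite disjoint union of rooted trees.

**Definition 2.1.** Let $T$ be a forest and $X$ an open subset of a Euclidean space. An *arrangement of type $T$* on $X$ consists of $C^1$ submersions $h_\alpha:X\to\mathbb R$, for $\alpha\in T$, and a homeomorphism $y:X\to\mathbb R^T\times\mathbb R^n$, for some $n\geq 0$, such that:

- **(A1)** $\operatorname{sign}h_\alpha=\operatorname{sign}\min_{\beta\le\alpha}y_\beta$.
- **(A2)** At a point where $h_\alpha=h_\beta=0$, the covectors $dh_\alpha$ and $dh_\beta$ are positively proportional if $y_\gamma=0$ for some $\gamma\le\alpha,\beta$. Otherwise they are linearly independent.

**Lemma 2.2.** *For a rooted tree $T$, the functions above form an arrangement on $\mathbb R^T$.*

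*Proof.* The function $h_\alpha$ involves only the $x_\beta$ with $\beta\le\alpha$. So one can solve continuously for $x$ in terms of $y$, starting at the root, and $y$ is a homeomorphism. By induction, (2.1) gives (A1), and the formula

$$dh_\alpha=f_s\,dh_{\hat\alpha}+f_t\,dx_\alpha$$

shows that $h_\alpha$ is a submersion.

Since $df\ne0$, (2.1) gives $f_t=0$ and $f_s>0$ on the ray $\{s=0,\ t\ge0\}$, and $f_t\ne0$ on the graph $\{s>0,\ t=b(s)\}$.

Suppose $h_\alpha(x)=0$, and let $\gamma(\alpha)$ be the least $\gamma\le\alpha$ with $y_\gamma(x)=0$. By (A1), $h_\delta(x)$ is positive for $\delta<\gamma(\alpha)$ and zero for $\gamma(\alpha)\le\delta\le\alpha$. Hence $dh_\alpha(x)$ is a positive multiple of $dh_{\gamma(\alpha)}(x)$. The latter is a combination of the $dx_\delta$, $\delta\le\gamma(\alpha)$, in which $dx_{\gamma(\alpha)}$ has nonzero coefficient.

In the first case of (A2), $\gamma(\alpha)=\gamma(\beta)$. In the second, these two vertices are incomparable, so each covector involves a coordinate that the other does not. ∎

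### 2.2. Chambers

Fix an arrangement of type $T$ on $X$, and define $U_\alpha$, $\Lambda_\alpha$ and $\Lambda$ as in the introduction. We call $H_\alpha=\{h_\alpha=0\}$ a *wall*. Unless stated otherwise, boxes, segments and convexity refer to the coordinates $y$.

An *ideal* is a downward closed subset $I\subset T$, possibly empty. By (A1), $X$ is partitioned into nonempty convex *chambers*, one for each ideal:

$$\begin{aligned}X_I&=\{h_\alpha\ge0\text{ for }\alpha\in I,\ \ h_\alpha<0\text{ for }\alpha\notin I\}\\&=\{y_\alpha\ge0\text{ for }\alpha\in I,\ \ y_\alpha<0\text{ for }\alpha\text{ minimal in }T\setminus I\}.\end{aligned}$$

The chamber $X_I$ is the intersection of a closed quadrant and an open set:

$$Q_I=\bigcup_{J\supset I}X_J=\{y_\alpha\ge0\text{ for }\alpha\in I\},\qquad O_I=\bigcup_{J\subset I}X_J=\bigcap_{\alpha\notin I}U_\alpha.$$

Its interior $X_I^\circ=O_I\cap\bigcap_{\alpha\in I}\{h_\alpha>0\}$ meets no wall.

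Let $0\in X$ be the point $y=0$. Let $z_\alpha\in X$ be the point where $y_\alpha=-1$ and all other coordinates vanish. Then $0\in X_T$, and

$$z_\alpha\in U_\beta\iff\alpha\le\beta.\tag{2.2}$$

So $X_I$ contains one of these points whenever $T\setminus I$ has at most one minimal element.

**Example 2.3.** For a root $\rho$ with two children $\alpha,\beta$, there are five chambers. The points $0,z_\rho,z_\alpha,z_\beta$ occupy four of them. The fifth, $X_{\{\rho\}}$, has a corner where $H_\alpha$ crosses $H_\beta$.

## 3. Microlocal sheaves

### 3.1. Conventions

By a *sheaf* we mean a complex of sheaves of $k$-vector spaces whose cohomology is bounded and has finite-dimensional stalks. We use injective resolutions for the dg structure, and all functors are derived. For $Z$ locally closed, $F_Z$ is the restriction of $F$ to $Z$, extended by zero. For an open inclusion $j:U\to X$, we put $\Gamma_UF=j_*j^*F$, so that $\Gamma_U\Gamma_{U'}=\Gamma_{U\cap U'}$.

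We use the following from [KS]. The first is part of the definition of singular support.

- **(S1)** If $\varphi$ is $C^1$, $\varphi(x)=0$, $d\varphi(x)\neq0$ and $(x,[d\varphi(x)])\notin\mathit{ss}(F)$, then $F_x\to(\Gamma_{\{\varphi<0\}}F)_x$ is an isomorphism [KS, 5.1.1 and 5.1.2].
- **(S2)** $\mathit{ss}(F)$ is empty if and only if $F$ has locally constant cohomology [KS, 5.4.5]. On a contractible manifold such an $F$ is constant.
- **(S3)** For a $C^1$ submersion $\varphi$, we have $\mathit{ss}(k_{\{\varphi<0\}})=\{(x,[d\varphi(x)]):\varphi(x)=0\}$ [KS, 5.3.3].

We also use that the constant sheaf on a nonempty star-shaped set has cohomology $k$.

Let $\mathit{Sh}_\Lambda(X)$ consist of the sheaves with $\mathit{ss}(F)\subset\Lambda$ and $\Gamma(X,F)\simeq0$. It is closed under shifts and cones. We do not assume constructibility. The proof shows that the category is generated by the $k_{U_\alpha}$, so imposing constructibility does not change it.

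### 3.2. Stalks

**Proposition 3.1.** *If $\mathit{ss}(F)\subset\Lambda$, then $F$ is constant on each chamber and lies in the triangulated hull $\mathcal A$ of the sheaves $k_{Q_I}$.*

*Proof.* Consider two conditions on a sheaf $F$, both preserved by shifts and cones:

- (a) $F$ is locally constant away from the walls.
- (b) For each $\alpha$, the map $F\to\Gamma_{\{h_\alpha>0\}}F$ is an isomorphism at all points of $H_\alpha$.

The given sheaf satisfies (a) by (S2). It satisfies (b) by (S1), since (A2) shows that $[-dh_\alpha]\notin\Lambda$ along $H_\alpha$.

Each $k_{Q_I}$ clearly satisfies (a). For (b), both stalks vanish outside $Q_I$. If $x\in H_\alpha\cap Q_I$, any open box around $x$ meets $Q_I\cap\{h_\alpha>0\}$ in a convex set containing $x+\varepsilon(1,\dots,1)$ for small $\varepsilon>0$, so the map is the identity of $k$. Thus every object of $\mathcal A$ satisfies (a) and (b).

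The sheaf $k_{Q_I}$ has a finite filtration whose quotients are the $k_{X_J}$, $J\supset I$, each occurring once. Descending induction on $I$ therefore gives $k_{X_I}\in\mathcal A$.

We now prove the conclusion for every $F$ satisfying (a) and (b), by induction on the number of chambers on which $F$ is nonzero. If $F\not\simeq0$, choose $I$ **minimal** with $F|_{X_I}\not\simeq0$. Then $G=F|_{O_I}$ is supported on $X_I$. For $\alpha\in I$, it vanishes where $h_\alpha<0$, so (b) gives $G\simeq\Gamma_{\{h_\alpha>0\}}G$ on all of $O_I$. Applying this for each $\alpha\in I$ in turn gives

$$G\simeq\Gamma_{X_I^\circ}G.$$

By (a), $G$ is constant on $X_I^\circ$, say with value $V$. Every open box around a point of $X_I$ meets $X_I^\circ$ in a nonempty convex set, so $G\simeq V_{X_I}$. We obtain an exact triangle

$$V_{X_I}\simeq F_{O_I}\longrightarrow F\longrightarrow F_{X\setminus O_I}\xrightarrow{[1]}.$$

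The first term lies in $\mathcal A$, so the third satisfies (a) and (b). The third vanishes on $X_I$ and agrees with $F$ on every other chamber, so the induction hypothesis applies to it. ∎

**Corollary 3.2.** *If $\mathit{ss}(F)\subset\Lambda$, the natural maps*

$$\Gamma(X,F)\to F_0,\qquad\Gamma(U_\alpha,F)\to F_{z_\alpha}$$

*are isomorphisms.*

*Proof.* It is enough to check the maps for $F=k_{Q_I}$. The first is an isomorphism since $Q_I$ is convex and contains $0$.

For the second, if $\alpha\in I$ then $U_\alpha\cap Q_I$ is empty and both sides vanish. If $\alpha\notin I$, then $U_\alpha\cap Q_I$ contains $z_\alpha$ and is star-shaped about it. Indeed, $Q_I$ is convex, and along a segment ending at $z_\alpha$, a negative coordinate stays negative before the endpoint. ∎

**Proposition 3.3.** *If $\mathit{ss}(F)\subset\Lambda$ and the stalks of $F$ at $0$ and at all $z_\alpha$ vanish, then $F\simeq0$.*

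*Proof.* Otherwise choose $I$ **maximal** with $F|_{X_I}\not\simeq0$. By Proposition 3.1, $F$ is constant on $X_I$ with some value $V\not\simeq0$. So $X_I$ contains none of the points $0,z_\alpha$, and $T\setminus I$ has two distinct minimal elements $\alpha,\beta$.

Take a point $z$ with $y_\gamma=1$ for $\gamma\in I$, with $y_\alpha=y_\beta=0$, and with $y_\gamma=-1$ for the remaining vertices. The only walls through $z$ are $H_\alpha$ and $H_\beta$. By (A2), $s=h_\alpha$ and $t=h_\beta$ are part of a $C^1$ chart centered at $z$, and $(z,[ds+dt])\notin\Lambda$. All other chambers near $z$ have larger ideals than $I$. So near $z$ we have

$$F\simeq V_W,\qquad W=\{s<0,\ t<0\}.$$

Let $N$ be the part of a small open cube in this chart, centered at $z$, where $s+t<0$. In the chart, $N$ is convex and $N\setminus W$ has two convex components. Hence

$$\Gamma(N,F)\simeq\operatorname{Cone}\big(V\xrightarrow{\ \mathrm{diag}\ }V\oplus V\big)[-1]\simeq V[-1],$$

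compatibly with shrinking the cube. Since $F_z\simeq0$, this contradicts (S1) for $\varphi=s+t$. ∎

### 3.3. The equivalence

By Lemma 2.2, the following contains Theorem 1.1.

**Theorem 3.4.** *For any arrangement of type $T$ on $X$, the functor $\Phi(F)(\alpha)=\Gamma(U_\alpha,F)$ is an equivalence $\mathit{Sh}_\Lambda(X)\to\operatorname{Mod}(T)$. It sends $k_{U_\alpha}$ to $P_\alpha$ and $k_{U_\alpha\setminus U_{\hat\alpha}}$ to $S_\alpha$.*

*Proof.* By Corollary 3.2, $\Phi(F)(\alpha)\simeq F_{z_\alpha}$ is finite-dimensional, and $F_0\simeq0$ for $F\in\mathit{Sh}_\Lambda(X)$. So by Proposition 3.3, $\Phi(F)\simeq0$ implies $F\simeq0$.

The sheaf $k_{U_\alpha}$ lies in $\mathit{Sh}_\Lambda(X)$ by (S3) and Corollary 3.2, since $0\notin U_\alpha$. By (2.2), $\Phi(k_{U_\alpha})\simeq P_\alpha$, generated by the section $1$ over $U_\alpha$. The inclusion $k_{U_{\hat\alpha}}\to k_{U_\alpha}$ goes to the inclusion $P_{\hat\alpha}\to P_\alpha$, so its cone $k_{U_\alpha\setminus U_{\hat\alpha}}$ goes to $S_\alpha$.

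Let $\mathcal P$ be the triangulated hull of the $k_{U_\alpha}$. For $G\in\mathcal P$ and $F\in\mathit{Sh}_\Lambda(X)$, the map

$$\operatorname{Hom}(G,F)\longrightarrow\operatorname{Hom}(\Phi G,\Phi F)\tag{3.1}$$

is a quasi-isomorphism. Indeed, for $G=k_{U_\alpha}$, evaluation on $1$ identifies both sides with $\Gamma(U_\alpha,F)$. Thus $\Phi$ is fully faithful on $\mathcal P$. Its image contains the simple modules, so $\mathcal P\to\operatorname{Mod}(T)$ is an equivalence.

Given $F\in\mathit{Sh}_\Lambda(X)$, choose $G\in\mathcal P$ and an isomorphism $\Phi G\simeq\Phi F$. By (3.1) it comes from a map $G\to F$. The cone of this map is killed by $\Phi$, hence is zero. So $F\in\mathcal P$. ∎

## 4. Strata

We return to a rooted tree $T$ and the arrangement of Lemma 2.2. To describe restriction functors, we first recover the stratification of $\Lambda$ given in [N1].

### 4.1. Edge coordinates

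The abstract singularity $\mathsf L_T$ of [N1] is glued from sheets $\mathbb R^{T\setminus\{\alpha\}}$, one for each vertex $\alpha$. In sheet $\alpha$, relabel the coordinate of a vertex $\gamma$ by the first edge of the path from $\gamma$ to $\alpha$. Every sheet becomes $\mathbb R^E$, where $E$ is the set of edges, and the definition reads

$$\mathsf L_T=(\mathbb R^E\times T)/\!\sim,\qquad (t,\alpha)\sim(t,\beta)\iff t_e\ge0\text{ on the path from }\alpha\text{ to }\beta.$$

**Proposition 4.1** ([N1, Theorem 1.5])**.** *There is a homeomorphism $\mathsf L_T\simeq\Lambda$ taking sheet $\alpha$ to $\Lambda_\alpha$.*

*Proof.* Put $m_\alpha=\min_{\beta\le\alpha}y_\beta$, and attach the function $t_\alpha=y_\alpha-m_{\hat\alpha}$ to the edge $\{\alpha,\hat\alpha\}$. The triangular map $y\mapsto(y_\rho,t)$ is a homeomorphism, and

$$m_\alpha=y_\rho+\sum_{\rho<\beta\le\alpha}\min\{t_\beta,0\}.$$

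So $t$ identifies $\Lambda_\alpha\simeq\{m_\alpha=0\}$ with $\mathbb R^E$.

Let $\eta$ be the greatest common lower bound of $\alpha$ and $\beta$. By (A2), a point of $\Lambda_\alpha$ lies in $\Lambda_\beta$ exactly when $m_\alpha=m_\eta=m_\beta$ there. This says that $t_e\ge0$ on the path from $\alpha$ to $\beta$. As the $\Lambda_\alpha$ form a finite closed cover of $\Lambda$, the claim follows. ∎

A point of $\mathsf L_T$ is thus a pair $(t,S)$, where $S$ is a component of the graph obtained from $T$ by deleting the edges with $t_e<0$. Let $C$ be the set of edges of $S$ with $t_e>0$. Contracting them gives a correspondence of trees

$$\mathfrak p=\big(R\xleftarrow{\ q\ }S\xrightarrow{\ i\ }T\big).$$

The *stratum* of $\mathfrak p$ is the set of points giving this correspondence. In any sheet $\alpha\in S$, it is cut out by $t_e>0$ on $C$, by $t_e=0$ on the other edges of $S$, and by $t_e<0$ on the edges leaving $S$.

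**Remark 4.2.** This also gives the cell structure of [N1, Theorem 1.1]. The closure of the stratum consists of the pairs $(t,S')$ with $S\subset S'$ and $t_e\le0$ for every edge $e\notin C$ meeting $S$. So it is the union of the strata $\mathfrak p'$ for which $S\subset S'$ and every edge of $C'$ meeting $S$ lies in $C$. This condition says that $\mathfrak p$ factors through $\mathfrak p'$.

Unless $\mathfrak p$ is the identity, the closure has the form $\mathbb R_{\ge0}^a\times\mathbb R^c$ with $a\ge1$, and meets the link $\{|t|=1\}$ in a closed ball. So the link is a regular cell complex whose face poset consists of the non-identity correspondences.

The additional assertion in [N1], that two closed cells meet in a cell or not at all, fails for the $D_4$-tree. There the closed cells given by two different leaves meet in the link of the line $t_{e_1}=t_{e_2}=0$, which is two points. Nothing here depends on that assertion.

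### 4.2. Microlocal restriction

Let $\lambda\in\Lambda$ lie over $x$ and in the stratum of $\mathfrak p$. As a small ball around $x$, take an open box $B$ on which every $y_\beta$ with $y_\beta(x)\ne0$ keeps its sign. Such boxes form a neighborhood basis. Put

$$Z=\{\alpha:h_\alpha(x)=0\},\qquad\widetilde R=\{\alpha\in Z:y_\alpha(x)=0\}.$$

For $\alpha\in Z$, let $\tilde q(\alpha)$ be the greatest $\beta\in\widetilde R$ with $\beta\le\alpha$. By (A1), $h_\alpha$ has constant nonzero sign on $B$ if $\alpha\notin Z$, and has the same sign as $h_{\tilde q(\alpha)}$ on $B$ if $\alpha\in Z$.

After we recenter $B$ and stretch its sides, the $h_\alpha$ with $\alpha\in\widetilde R$ form an arrangement on $B$ of type the forest $\widetilde R$, with Legendrian $\Lambda|_B$. Indeed, (A1) and (A2) are inherited, because $y_\beta>0$ on $B$ whenever $\beta\le\alpha\in\widetilde R$ and $\beta\notin\widetilde R$.

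Each wall of this arrangement is connected and contains $x$. So by (A2), the components of $\Lambda|_B$ correspond to the trees of $\widetilde R$. Let $\Lambda(\mathfrak p)$ be the component containing $\lambda$. Then $S=\{\alpha:\lambda\in\Lambda_\alpha\}$ is the preimage of the corresponding tree under $\tilde q$. On an edge $\{\alpha,\hat\alpha\}$ of $S$ we have $t_\alpha=y_\alpha(x)$, so $\tilde q$ contracts exactly the edges of $C$. Thus this tree is $R$, and $\tilde q|_S=q$.

Theorem 3.4, applied to $\widetilde R$ and to each of its trees, shows that $\mathit{Sh}_{\Lambda|_B}(B)$ is the product of the categories attached to the components of $\Lambda|_B$, and that

$$\mathit{Sh}_{\Lambda(\mathfrak p)}(B)\simeq\operatorname{Mod}(R).$$

For a sheaf $G$ on $B$ with $\mathit{ss}(G)\subset\Lambda|_B$, let $\operatorname{pr}(G)$ be the $\Lambda(\mathfrak p)$-factor of the cone of $\Gamma(B,G)\otimes k_B\to G$. The functor $\operatorname{pr}$ is left adjoint to the inclusion of $\mathit{Sh}_{\Lambda(\mathfrak p)}(B)$. By (S2), its kernel consists of those $G$ whose singular support misses $\Lambda(\mathfrak p)$. So it is the quotient by these objects, and microlocal restriction is

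$$\operatorname{res}(F)=\operatorname{pr}(F|_B).$$

On modules, let $q_!i^*:\operatorname{Mod}(T)\to\operatorname{Mod}(R)$ be the exact functor sending $P_\alpha$ to $P_{q(\alpha)}$ for $\alpha\in S$ and to zero otherwise. For $\alpha\le\beta$ in $S$, it sends the inclusion $P_\alpha\to P_\beta$ to the inclusion $P_{q(\alpha)}\to P_{q(\beta)}$.

**Proposition 4.3** ([N1, Section 4.2])**.** *The equivalences of Theorem 3.4 identify $\operatorname{res}$ with $q_!i^*$.*

*Proof.* If $\alpha\notin Z$, then $k_{U_\alpha}|_B$ is $k_B$ or $0$, and $\operatorname{pr}$ kills it. If $\alpha\in Z$, then it is $k_{U_{\tilde q(\alpha)}\cap B}$, which $\operatorname{pr}$ preserves for $\alpha\in S$ and kills otherwise. Inclusions restrict to inclusions.

So the two functors agree on the generators $P_\alpha$ and on the maps between them. In both source and target, the morphism complexes between projectives have cohomology only in degree zero. Hence this agreement determines an isomorphism of the dg functors. ∎

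## References

[GPS] S. Ganatra, J. Pardon and V. Shende, *Microlocal Morse theory of wrapped Fukaya categories*, Ann. of Math. 199 (2024).

[KS] M. Kashiwara and P. Schapira, *Sheaves on Manifolds*, Grundlehren der mathematischen Wissenschaften 292, Springer, 1990.

[N1] D. Nadler, *Arboreal singularities*, Geom. Topol. 21 (2017), 1231–1274; arXiv:1309.4122. Numbering follows the arXiv version.

[N2] D. Nadler, *Non-characteristic expansions of Legendrian singularities*, arXiv:1507.01513.

[N3] D. Nadler, *A combinatorial calculation of the Landau–Ginzburg model $M=\mathbb C^3$, $W=z_1z_2z_3$*, arXiv:1507.08735.

[S] V. Shende, *Arboreal singularities from Lefschetz fibrations*, arXiv:1809.10359.

[ST] V. Shende and A. Takeda, *Calabi–Yau structures on topological Fukaya categories*, arXiv:1605.02721.

[STZ] V. Shende, D. Treumann and E. Zaslow, *Legendrian knots and constructible sheaves*, Invent. Math. 207 (2017); arXiv:1402.0490.
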